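\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Unique generics that collapse cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}

\begin{document}

\begin{abstract}
We study forcings over $L$ that have exactly one generic. Answering a question of Sy Friedman, we show that such a forcing can collapse any ordinal that is countable in $L[0^\sharp]$.
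\end{abstract}
\maketitle

Sy Friedman's solution of Solovay's $\Pi^1_2$-singleton problem \cite{singleton} has a remarkable by-product: if $0^\sharp$ exists, then there is a nontrivial forcing over $L$ that has one generic and no others. Since that forcing is a proper class, we work in von Neumann--G\"odel--Bernays set theory, and we assume throughout that $0^\sharp$ exists. As in \cite{saturation}, an \emph{$L$-forcing} is a partial order definable over an amenable structure $\la L,A\ra$, and a \emph{generic} for it is a filter that meets every dense class definable over that structure. In our examples $A$ is empty and the forcing is \emph{tame}, meaning that it forces $\ZFC$.

Friedman's forcing preserves cofinalities, and so do the iterations of it that are used in \cite{saturation}. To make $\omega_1^L$ countable one can begin with a L\'evy collapse, but, as he notes there, the generic is then no longer unique. He ends that paper by asking (Question (c)) for which $\alpha$ countable in $L[0^\sharp]$ there is an $L$-forcing with a unique generic $G$ such that $\alpha$ is countable in $L[G]$. His examples give the ordinals below $\omega_1^L$, and we know of no later progress. It turns out that every $\alpha$ is possible:

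\begin{theorem}\label{thm:main}
If $\alpha$ is countable in $L[0^\sharp]$, then there is a tame $L$-forcing with exactly one generic $G$, and $\alpha$ is countable in $L[G]$.
\end{theorem}

One may ask for more. Can we decide in advance which collapsing map is added? Does the generic stay unique in larger universes? Can the forcing be a set, or be defined without parameters? We obtain positive answers to all of these, the last one for $\alpha<\delta^1_2(0^\sharp)$. They cannot all be combined, for a simple reason:

\begin{proposition}
Suppose a partial order $\PP\in L$ has a unique generic $G$, and $G\notin L$. Then $\PP$ is uncountable, and it has another generic in a set-generic extension of $V$.
\end{proposition}
\begin{proof}
In any universe where $\PP$ is countable, so is the family of its constructible dense subsets, because $0^\sharp$ exists. Then every condition belongs to a generic. Since $G\neq\PP$, there is a generic other than $G$.
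\end{proof}

Our starting point is the method of Eskew, Friedman, Hayut and Schlutzenberg \cite[\S1]{mutual}. They assemble generics over $L$ one interval of indiscernibles at a time, and move them along the embeddings generated by the indiscernibles. The image of a generic generates a generic, because dense sets that differ only in small parameters can be met simultaneously. In their setting the generics on the intervals can be chosen freely, and this freedom produces many mutually embeddable models. We push the transfer until no freedom is left. There will be countably many class-length conditions $q_n$, whose initial segments are carried to one another by the embeddings, and which generate the generic on each interval over what lies below it. The forcing is designed so that a generic that contradicts some $q_n$ must collapse the successors of too many indiscernibles.

In \S\ref{sec:iteration}, we construct over $L[x]$, for a real $x$, a forcing that has one generic if the indiscernibles for $L[x]$ pass a given test, and none if they fail it. In \S\ref{sec:collapse}, we find a test that is passed by exactly one generic collapse, and deduce Theorem \ref{thm:main} and its refinements. The last section lists some questions.

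The idea of letting finite sequences of ordinals guess the generic, and of acting against homogeneous sets of wrong guesses, is Friedman's \cite{singleton}. His construction also needs Jensen coding. We avoid coding by using waiting times, together with the fusion technique for nonstationary supports that appears in Friedman and Magidor \cite{fm}. The way information is hidden in a generic in \S\ref{sec:collapse} goes back to Friedberg's jump inversion theorem \cite{friedberg}, and the use of pointwise definable levels there is familiar from the theory of thin $\Pi^1_1$ sets \cite{kechris}.

\section{Constructions using nonstationary supports}\label{sec:iteration}

Fix a formula $\varphi(u,v)$. Let us say that a real $x$ for which $x^\sharp$ exists \emph{passes} if $L[x]\models\varphi(x,\vec\kappa)$ for every nonempty finite increasing sequence $\vec\kappa$ of Silver indiscernibles for $L[x]$. This section is devoted to the following theorem.

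\begin{theorem}\label{thm:test}
There is an iteration $\la\PP_\gamma:\gamma\in\Ord\ra$ with union $\PP$, uniformly definable in $L[x]$ from the real $x$, such that the following hold whenever $x^\sharp$ exists.
\begin{enumerate}
\item $\PP$ is tame over $L[x]$.
\item\label{item:class} If $x$ passes, then $\PP$ has exactly one generic over $L[x]$, and it is definable in $L[x^\sharp]$. Otherwise $\PP$ has no generic over $L[x]$.
\item\label{item:set} The same is true of the set forcing $\PP_\beta$, whenever $\beta$ is an uncountable limit cardinal of $V$.
\end{enumerate}
\end{theorem}

Write $W=L[x]$ and $W_\gamma=L_\gamma[x]$, and let $J$ be the class of Silver indiscernibles for $W$. In this section ``inaccessible'' means inaccessible in $W$, and all definitions may mention $x$. We use the following standard facts (see \cite[\S9]{kanamori}).
\begin{enumerate}[({I}1)]
\item $J$ is closed and unbounded, and contains every uncountable cardinal of $V$. Each $\kappa\in J$ is inaccessible, and $W_\kappa\prec W$.
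\item If $\kappa\in J$, then any two increasing sequences of the same finite length from $J\setminus\kappa$ satisfy the same formulas in $W$ with parameters from $W_\kappa$.
\item If $\kappa\in J$ and $a\in W_\kappa$, then there are a Skolem term $t$ and a finite sequence $\vec\alpha$ from $J\cap\kappa$ such that $a=t^W(\vec\alpha,\vec\kappa)$ for every increasing $\vec\kappa$ from $J\setminus\kappa$ of the right length.
\item If $\alpha<\beta$ are in $J$, and a club $C\subseteq\beta$ is definable in $W$ from members of $W_\alpha$ and of $J\setminus\beta$, then $\alpha\in C$. In particular, if $\beta$ is a limit point of $J$, then every club subset of $\beta$ in $W$ contains a tail of $J\cap\beta$.
\end{enumerate}
The last item holds because, by (I2), $C\cap\alpha$ is what the definition of $C$ gives with $\alpha$ in place of $\beta$.

Let $\vec\kappa=\la\kappa_0,\dots,\kappa_n\ra$ be an increasing sequence of inaccessibles and let $\delta<\kappa_0$. If $n\geq1$, let $H(\delta,\vec\kappa)$ be the set of elements of $W_{\kappa_n}$ that are definable there from $\kappa_0,\dots,\kappa_{n-1}$ and ordinals $\leq\delta$. If $n=0$, let it be the set of subsets of $W_{\kappa_0}$ that are definable over $W_{\kappa_0}$ from ordinals $\leq\delta$. In both cases $H(\delta,\vec\kappa)$ belongs to $W$ and has size at most $|\delta|+\aleph_0$ there.

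\begin{lemma}\label{lem:names}
Let $\alpha<\kappa_0<\kappa_1<\cdots$ be in $J$. Let $K$ be generic over $W$ for a partial order in $W_\kappa$, where $\kappa=\min(J\setminus(\alpha+1))$, and let $\mu=(\alpha^+)^{W[K]}$. Every $\tau<\mu$ has a name in some $H(\alpha,\la\kappa_0,\dots,\kappa_n\ra)$, $n\geq1$, that is forced to denote an ordinal below the $\alpha^+$ of the extension. Consequently $\mu$ has cofinality $\omega$ in $V$.
\end{lemma}
\begin{proof}
There is such a name in $W_\kappa$, so the first statement follows from (I3). For each $n$, the values of these names in the $n^{th}$ hull form a set of size at most $|\alpha|$ in $W[K]$, and so are bounded in $\mu$.
\end{proof}

\subsection{The iteration}

We first describe the iterands. Given an infinite ordinal $\alpha$, in some model of $\ZFC$, let $\mu=\alpha^+$. Let $S={}^{<\alpha}\mu$ if $\alpha$ is regular, and $S=\{\emptyset\}$ otherwise. The partial order $\QQ_\alpha$ consists of \emph{waiting} conditions $w_\tau$ for $\tau<\mu$, a condition $\infty$, and \emph{pairs} $(\tau,s)\in\mu\times S$. The order is given by:
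\begin{itemize}
\item $w_\tau\leq w_\sigma$ and $(\tau,s)\leq w_\sigma$ when $\sigma\leq\tau$;
\item $\infty\leq w_\sigma$ for all $\sigma$;
\item $(\tau,s)\leq(\tau,t)$ when $t\subseteq s$.
\end{itemize}
So a generic either waits forever or stops at some time $\tau$ and then collapses $\mu$. The largest condition is $w_0$. Call a condition \emph{thin} if it is waiting or of the form $(\tau,\emptyset)$. The following are immediate.
\begin{enumerate}[({Q}1)]
\item Compatible conditions are comparable, and every descending sequence of length $<\alpha$ has a greatest lower bound.
\item A descending sequence of thin conditions of length $\leq\alpha$ has a thin greatest lower bound. This bound is either waiting or equal to a term of the sequence.
\item The filter generated by $\infty$ is generic, and it is the only generic that contains $w_\tau$ for unboundedly many $\tau<\mu$. If $\alpha$ is regular, then a generic that contains a pair yields a surjection from $\alpha$ onto $\mu$ whose proper initial segments are in the ground model.
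\end{enumerate}

Now work in $W$. By recursion we define the partial orders $\PP_\gamma$ and, for each nonempty finite increasing sequence $\vec\kappa$ of inaccessibles, a \emph{guess} $q_{\vec\kappa}\in\PP_{\kappa_0}\cup\{\bot\}$. Here $\bot$ is a symbol that belongs to no filter, and we put $\bot\rest\delta=\bot$. The guess $q_{\vec\kappa}$ will be defined from $\PP_{\kappa_0}$ and $\vec\kappa$, while the definition of $\PP_\gamma$ refers only to guesses with $\vec\kappa\subseteq\gamma$, so there is no circularity. We postpone the definition of the guesses, since the next two lemmas do not depend on it.

\begin{definition}
A \emph{prediction below $\beta$} is either $(\emptyset,\bot)$ or a pair $(X,r)$ with the following properties. $X$ is a nonempty set of inaccessibles below $\beta$, and there are $n<\omega$ and $\delta<\min X$ such that $r\in\PP_\delta\cup\{\bot\}$ and $q_{\vec\kappa}\rest\delta=r$ for every increasing sequence $\vec\kappa$ of length $n+1$ from $X$.
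\end{definition}

A prediction can be \emph{cut down} to $\beta'<\beta$: replace it by $(X\cap\beta',r)$, or by $(\emptyset,\bot)$ if $X\cap\beta'$ is empty.

\begin{definition}
A condition in $\PP_\gamma$ is a function $p$ on the inaccessibles below $\gamma$ such that each $p(\alpha)$ is a $\PP_\alpha$-name, forced by the largest condition to be in the $\QQ_\alpha$ of the extension, and such that the following holds for every inaccessible $\beta\leq\gamma$:
\begin{itemize}
\item[$(*)_\beta$] There are a club $C\subseteq\beta$ and a list $\la(X_\xi,r_\xi):\xi<\beta\ra$ of predictions below $\beta$ such that, for every inaccessible $\alpha\in C$, the largest condition of $\PP_\alpha$ forces: $p(\alpha)$ is thin, and if it is not waiting, then there is $\xi<\alpha$ with $\alpha\in X_\xi$ and $r_\xi\notin\dot G_\alpha$.
\end{itemize}
We put $p'\leq p$ if $p'\rest\alpha\Vdash p'(\alpha)\leq p(\alpha)$ for all $\alpha$, and $p'\leq^*p$ if $\Vdash_{\PP_\alpha}p'(\alpha)\leq p(\alpha)$ for all $\alpha$.
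\end{definition}

Thus waiting conditions may have full support, but on a club the waiting may stop only at points of a prediction that the generic has refuted.

We use one name of minimal rank from each class of names that are forced to be equal. Then the rank and size of $\PP_{\delta+1}$ are less than the least inaccessible above $\delta$. We identify a condition with its extensions by the name for $w_0$, and write $\PP_{<\beta}=\bigcup_{\gamma<\beta}\PP_\gamma$ and $\PP=\PP_{<\Ord}$. For inaccessible $\alpha$, $\PP_{\alpha+1}$ is the two-step iteration $\PP_\alpha*\dot\QQ_\alpha$.

Up to $\beta$ many lists can be \emph{merged} into one by G\"odel pairing. For inaccessible $\alpha$, the first $\alpha$ entries of the first $\alpha$ lists are then among the first $\alpha$ entries of the merged list.

\begin{lemma}\label{lem:basic}
Let $\delta<\gamma$.
\begin{enumerate}
\item\label{item:mix} If $p,p'\in\PP_\gamma$ and each $p''(\alpha)$ is a name forced to equal one of $p(\alpha)$, $p'(\alpha)$, then $p''\in\PP_\gamma$.
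\item\label{item:closed} Suppose a $\leq^*$-descending sequence in $\PP_\gamma$ is shorter than the least inaccessible above $\delta$, and its terms agree on $\delta+1$. Then its coordinatewise greatest lower bound is in $\PP_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{item:mix}), intersect the clubs and merge the lists. For (\ref{item:closed}), the bound exists by (Q1). It satisfies $(*)_\beta$ for $\beta\leq\delta$ trivially. For $\beta>\delta$, intersect the clubs, pass to a tail above the length of the sequence, merge the lists, and use (Q2).
\end{proof}

For $r\in\PP_\delta$ and $q\in\PP_\gamma$, let $r\cat q$ agree with $r$ below $\delta$ and with $q$ elsewhere. This is a condition by Lemma \ref{lem:basic}. It follows that $\PP_\delta$ is a complete suborder of $\PP_\gamma$ and of $\PP$. Any common extension of $r$ and $q$ extends $r\cat q$, so a filter containing $r$ and $q$ also contains $r\cat q$.

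Say that $q$ \emph{reduces $D$ to $\delta$} if there are densely many $r\in\PP_{\delta+1}$ such that $r\cat q$ extends a member of $D$. This property is inherited by $\leq^*$-extensions of $q$.

\begin{lemma}\label{lem:fusion}
Let $\beta$ be inaccessible, let $\RR$ be $\PP_\beta$ or $\PP_{<\beta}$, and let $p\in\RR$. For $\delta<\beta$, let $\mathcal D_\delta$ be a family of at most $|\delta|+\aleph_0$ dense subsets of $\RR$.
\begin{enumerate}
\item\label{item:one} For each $\delta<\beta$ there is $q\leq^*p$ in $\RR$ that agrees with $p$ on $\delta+1$ and reduces every member of $\mathcal D_\delta$ to $\delta$.
\item\label{item:all} There are $q\leq^*p$ in $\PP_\beta$ and a club $C\subseteq\beta$ with $0\in C$ such that, for every $\delta\in C$, $q$ reduces every member of $\mathcal D_\delta$ to $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{item:one}), consider first a single $r\in\PP_{\delta+1}$ and a single $D\in\mathcal D_\delta$. Choose $p'\leq r\cat p$ in $D$ and let $r'=p'\rest(\delta+1)$. Let $p''$ agree with $p$ on $\delta+1$. For $\alpha>\delta$, let $p''(\alpha)$ name $p'(\alpha)$ if $p'(\alpha)\leq p(\alpha)$, and $p(\alpha)$ otherwise. Then $p''\in\RR$ and $p''\leq^*p$. By induction on $\alpha$, $(r'\cat p'')\rest\alpha\leq p'\rest\alpha$, and hence $r'\cat p''\leq p'$. Now treat all pairs $(r,D)$ in turn, using Lemma \ref{lem:basic}(\ref{item:closed}) at limit stages.

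For (\ref{item:all}), we build a $\leq^*$-descending sequence $\la p_\xi:\xi\leq\beta\ra$ and a continuous increasing sequence $\la\delta_\xi:\xi\leq\beta\ra$, starting with $p_0=p$ and $\delta_0=0$. For $\xi<\beta$ we will have $p_\xi\in\RR$ and $\delta_\xi<\beta$, and we fix a club $C_\xi$ and a list $A_\xi$ witnessing $(*)_\beta$ for $p_\xi$. Obtain $p_{\xi+1}$ from $p_\xi$ by applying (\ref{item:one}) at $\delta_\xi$, and choose $\delta_{\xi+1}>\delta_\xi$ in $\bigcap_{\zeta\leq\xi+1}C_\zeta$. All terms after $p_\xi$ will agree with it on $\delta_\xi+1$.

At a limit $\eta\leq\beta$, let $p_\eta$ be the coordinatewise greatest lower bound. It exists at coordinates $\alpha<\delta_\eta$, where the sequence is eventually constant, and at coordinates $\alpha>\delta_\eta$ by (Q1). If $\alpha=\delta_\eta<\beta$ is inaccessible, then $\alpha\in C_\xi$ for all $\xi<\eta$. So all the $p_\xi(\alpha)$ are thin, and (Q2) applies.

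We check $(*)_{\beta'}$ for $p_\eta$, where $\beta'\leq\beta$ is inaccessible. If $\beta'<\delta_\eta$, it is inherited from some $p_\xi$. If $\beta'>\delta_\eta$, argue as in Lemma \ref{lem:basic}(\ref{item:closed}). If $\beta'=\delta_\eta$, then $\eta=\beta'$. Use the club $\{\delta_\zeta:\zeta<\eta\text{ is a limit}\}$, and merge the first $\beta'$ entries of the lists $A_\xi$ for $\xi<\eta$, cut down to $\beta'$. If $\alpha=\delta_\zeta$ is an inaccessible in this club, then $p_\eta(\alpha)=p_\zeta(\alpha)$. By (Q2), this condition is forced to be thin, and to be either waiting or equal to $p_\xi(\alpha)$ for some $\xi<\zeta\leq\alpha$. In the second case the required prediction is among the first $\alpha$ entries of $A_\xi$, since $\alpha\in C_\xi$.

Finally, take $q=p_\beta$ and $C=\{\delta_\xi:\xi<\beta\}$.
\end{proof}

The proof of part (\ref{item:one}) applies equally to $\PP$ and a definable sequence $\la D_\xi:\xi<\delta\ra$ of dense classes. If $q$ reduces each $D_\xi$ to $\delta$, then each $D_\xi$ has a subset that is predense below $q$. So $\PP$ is pretame, and therefore it has a definable forcing relation and forces $\ZFC$ minus Power Set \cite[Chapter 2]{book}. By reducing the classes that decide the statements $\xi\in\dot a$, we see that every subset of $\delta$ in the extension is already added by $\PP_{\delta+1}$. Thus Power Set is forced as well, and $\PP$ is tame.

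We can now complete the recursion.

\begin{definition}
Let $\vec\kappa=\la\kappa_0,\dots,\kappa_n\ra$ be an increasing sequence of inaccessibles, and put $\beta=\kappa_0$. If $\varphi(x,\vec\kappa\rest m)$ fails for some $m$ with $1\leq m\leq n+1$, let $q_{\vec\kappa}=\bot$. Otherwise let $(q_{\vec\kappa},C_{\vec\kappa})$ be the $W$-least pair $(q,C)$ such that:
\begin{enumerate}[({G}1)]
\item $q\in\PP_\beta$, and if $n\geq1$ then $q\leq^*q_{\vec\kappa\rest n}$.
\item $C$ is club in $\beta$ and $0\in C$. For every $\delta\in C$, $q$ reduces to $\delta$ every member of $H(\delta,\vec\kappa)$ that is a dense subset of $\PP_\beta$ (if $n\geq1$) or of $\PP_{<\beta}$ (if $n=0$).
\item If $n\geq1$, $\alpha<\beta$ is inaccessible, and $\dot\tau\in H(\alpha,\vec\kappa)$ is a $\PP_\alpha$-name for an ordinal below the $\alpha^+$ of the extension, then it is forced that if $q(\alpha)$ is waiting, then $q(\alpha)\leq w_{\dot\tau}$.
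\end{enumerate}
\end{definition}

Such a pair exists. Lemma \ref{lem:fusion} gives (G1) and (G2). At each $\alpha$ there are at most $\alpha$ names to consider in (G3), so we can arrange (G3) by increasing the waiting times. This is a $\leq^*$-extension, and it does not affect $(*)$.

\subsection{Building the generic}

In this subsection we assume that $x$ passes. For $\beta\in J$ and $n<\omega$, let $q_n^\beta=q_{\vec\kappa}$ and $C_n^\beta=C_{\vec\kappa}$, where $\vec\kappa$ is an increasing sequence of length $n+1$ from $J$ that begins with $\beta$. By (I2) the choice of $\vec\kappa$ is irrelevant, and by (I4) we have $J\cap\beta\subseteq C_n^\beta$.

Given $\alpha<\beta$ in $J$, let $j:W\to W$ be generated by an order-preserving map of $J$ into itself that fixes $J\cap\alpha$ pointwise and sends $\alpha$ to $\beta$. Then $j$ is the identity on $W_\alpha$ and $j(q^\alpha_n)=q^\beta_n$. Hence $q_n^\beta\rest\alpha=q_n^\alpha$. So there are class functions $q_n$ with $q_n\rest\beta=q_n^\beta$ for all $\beta\in J$, and $q_{n+1}\leq^*q_n$.

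\begin{lemma}\label{lem:build}
Let $\beta\in J$, and let $\gamma$ be $\beta$ or $\beta+1$. There is exactly one filter $G_\gamma\subseteq\PP_\gamma$ that is generic over $W$ and contains $q_n\rest\gamma$ for all $n$.
\end{lemma}
\begin{proof}
We use induction on $\beta$. By uniqueness, the filters already obtained are restrictions of one another. Let $G_1$ be the filter on the trivial forcing $\PP_1$. Let $G_\beta$ be the upward closure of the set of conditions
\[ r\cat q_n^\beta,\quad\text{where }n<\omega,\ \delta\in\{0\}\cup(J\cap\beta),\text{ and }r\in G_{\delta+1}. \]
Given two of these, with data $(n,\delta,r)$ and $(n',\delta',r')$ where $\delta\leq\delta'$, let $m=\max(n,n')$. Choose $r''\in G_{\delta'+1}$ below $r$, $r'$ and $q_m\rest(\delta'+1)$. Then $r''\cat q_m^\beta$ extends both. So $G_\beta$ is a filter, and taking $\delta=0$ shows that it contains each $q_n^\beta$.

Let $D\in W$ be a dense subset of $\PP_\beta$. By (I3), there are $\delta\in\{0\}\cup(J\cap\beta)$ and $n\geq1$ such that $D\in H(\delta,\vec\kappa)$, where $\vec\kappa$ is a sequence of length $n+1$ from $J$ beginning with $\beta$. Since $\delta\in C_n^\beta$, the condition $q_n^\beta$ reduces $D$ to $\delta$. As $G_{\delta+1}$ is generic, $G_\beta$ meets $D$.

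Any generic filter containing all the $q_n^\beta$ restricts to $G_{\delta+1}$ for each $\delta\in J\cap\beta$, by the induction hypothesis. It therefore includes $G_\beta$, and so equals $G_\beta$.

It remains to deal with the coordinate $\beta$. Choose $\beta'\in J$ such that $J\cap[\beta,\beta')$ is infinite.

\begin{claim}
For every $n$, the value of $q_n(\beta)$ by $G_\beta$ is waiting.
\end{claim}
\begin{proof}
Let $C$ and $\la(X_\xi,r_\xi):\xi<\beta'\ra$ be the $W$-least witnesses to $(*)_{\beta'}$ for $q_n^{\beta'}$. They are definable from members of $J\setminus\beta'$, so $\beta\in C$ by (I4). If the claim fails, there is $\xi<\beta$ with $\beta\in X_\xi$ and $r_\xi\notin G_\beta$. By (I2), $J\cap[\beta,\beta')\subseteq X_\xi$. As $(X_\xi,r_\xi)$ is a prediction, it follows that $r_\xi=q_m\rest\delta$ for some $m<\omega$ and $\delta<\beta$. But then $r_\xi\in G_\beta$.
\end{proof}

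By Lemma \ref{lem:names} and (G3) for the guesses $q_n^{\beta'}$, the waiting times of these values are cofinal in $(\beta^+)^{W[G_\beta]}$. By (Q3), exactly one filter on $\QQ_\beta$ is generic over $W[G_\beta]$ and contains all of them, namely the one generated by $\infty$. This gives the existence and uniqueness of $G_{\beta+1}$.
\end{proof}

Let $G=\bigcup_{\beta\in J}G_\beta$. This is a filter on $\PP$, and it is definable in $L[x^\sharp]$. To see that it is generic, let $D$ be a dense class definable over $W$. Choose $\delta<\beta$ in $J$ such that the parameters of $D$ lie in $W_\delta$. Since $W_\beta\prec W$, the set $D\cap W_\beta$ is dense in $\PP_{<\beta}$ and belongs to $H(\delta,\la\beta\ra)$. So $q_0^\beta$ reduces it to $\delta$, and therefore $G$ meets $D$.

\subsection{Ruling out other generics}

We no longer assume that $x$ passes.

\begin{lemma}\label{lem:unique}
Let $\beta$ be an uncountable limit cardinal of $V$, and suppose $K\subseteq\PP_\beta$ is generic over $W$. Then $x$ passes and $K=G_\beta$.
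\end{lemma}
\begin{proof}
Let $\beta=\beta_0<\dots<\beta_n$ be in $J$, let $\delta<\beta$, and put $r=q_{\vec\beta}\rest\delta$. The main point is to show that $r\in K$. Suppose otherwise; this includes the case $r=\bot$.

We first find a prediction of $r$ that contains many indiscernibles. Choose $\kappa\in J\cap\beta$ with $\delta,r\in W_\kappa$. Let $F(\vec a)$ be the statement that $\vec a$ is an increasing sequence of inaccessibles above $\delta$ and $q_{\vec a}\rest\delta=r$. Let $X$ be the set of inaccessibles $\alpha\in[\kappa,\beta)$ such that for all $k\leq n$ and all $a_0<\dots<a_{k-1}<\alpha$,
\[ F(a_0,\dots,a_{k-1},\alpha,\beta_{k+1},\dots,\beta_n)\iff F(a_0,\dots,a_{k-1},\beta_k,\beta_{k+1},\dots,\beta_n). \]
Then $X\in W$, and $J\cap[\kappa,\beta)\subseteq X$ by (I2). If $a_0<\dots<a_n$ are in $X$, then replacing $a_k$ by $\beta_k$ for $k=n,n-1,\dots,0$ shows that $F(\vec a)$ is equivalent to $F(\vec\beta)$, which is true. So $(X,r)$ is a prediction below $\beta$.

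Let $E$ be the set of $p'\in\PP_\beta$ for which $W$ has a club $C\subseteq\beta$ such that, for all $\alpha\in X\cap C$,
\[ \Vdash_{\PP_\alpha}\text{``if }r\notin\dot G_\alpha\text{, then }p'(\alpha)\text{ is a pair''.} \]
We claim that $E$ is dense. Given $p$, let $C$ be a club from $(*)_\beta$ for $p$. For $\alpha\in X\cap C$, let $p'(\alpha)$ name $(\tau,\emptyset)$ if $p(\alpha)=w_\tau$ and $r\notin\dot G_\alpha$, and let it name $p(\alpha)$ otherwise. Let $p'$ agree with $p$ elsewhere. For each inaccessible $\beta'\leq\beta$, we get $(*)_{\beta'}$ for $p'$ from $(*)_{\beta'}$ for $p$ by putting $(X,r)$, cut down to $\beta'$, at the head of the list. So $p'$ is a condition and $p'\leq p$. Since $p(\alpha)$ is forced to be thin for all inaccessible $\alpha\in C$, we have $p'\in E$.

Take $p'\in E\cap K$, with its club $C$. By (I4), $X\cap C$ contains a tail of $J\cap\beta$. So it contains an uncountable regular cardinal $\alpha$ of $V$. Let $K_\alpha=K\cap\PP_\alpha$ and $\mu=(\alpha^+)^{W[K_\alpha]}$. The generic that $K$ induces on $\QQ_\alpha$ contains a pair. By (Q3), there is a surjection $f:\alpha\to\mu$ whose proper initial segments are in $W[K_\alpha]$, and hence have bounded range. But $\mu$ has cofinality $\omega$ in $V$ by Lemma \ref{lem:names}, while $\alpha$ has uncountable cofinality. So some proper initial segment of $f$ has unbounded range, a contradiction.

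Thus no $q_{\vec\beta}$ is $\bot$, so $x$ passes by (I2). Moreover, for each $n$, $K$ contains every proper initial segment of $q=q_n^\beta$. To conclude that $q\in K$, it suffices to show that densely many conditions either extend $q$ or are incompatible with a proper initial segment of $q$. Given $p$, define $p'\leq^*p$ by letting $p'(\alpha)$ name $q(\alpha)$ if $q(\alpha)\leq p(\alpha)$, and $p(\alpha)$ otherwise. If $p'\nleq q$, then for some $\alpha$ there is $s\leq p'\rest\alpha$ forcing $p'(\alpha)\nleq q(\alpha)$. By the definition of $p'$ and (Q1), $s$ forces that $p'(\alpha)$ and $q(\alpha)$ are incompatible. So $s\cat p'$ is incompatible with $q\rest(\alpha+1)$.

Now $K=G_\beta$ by Lemma \ref{lem:build}.
\end{proof}

Lemmas \ref{lem:build} and \ref{lem:unique} give part (\ref{item:set}) of Theorem \ref{thm:test}. A generic for $\PP$ restricts to a generic for each $\PP_\beta$, so part (\ref{item:class}) follows as well, and the proof of the theorem is complete.

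\section{Unique collapses}\label{sec:collapse}

Theorem \ref{thm:main} is the case of the next theorem in which $\BB$ is trivial.

\begin{theorem}\label{thm:general}
Let $\alpha$ be countable in $L[0^\sharp]$. Let $\BB\in L$ be a partial order that is countable in $L[0^\sharp]$, and let $g\in L[0^\sharp]$ be $\BB$-generic over $L$. There is a tame $L$-forcing of the form $\BB*\dot\RR$ such that:
\begin{enumerate}
\item It has exactly one generic $G$. This generic is definable in $L[0^\sharp]$, and it is the only one in every outer model of $V$.
\item The first coordinate of $G$ is $g$, and $\alpha$ is countable in $L[G]$.
\end{enumerate}
If uniqueness is required only in $V$, then the forcing can be taken to be an element of $L$.
\end{theorem}

We may assume that the underlying set of $\BB$ is an ordinal. Regard the levels $L_\theta[0^\sharp]$ as structures for the language $\{\in,c\}$, where $c$ is a constant denoting $0^\sharp$. Let $\ZF^-$ be $\ZF$ without Power Set.

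There are unboundedly many $\theta<\omega_1^{L[0^\sharp]}$ such that $L_\theta[0^\sharp]$ is a pointwise definable model of $\ZF^-$. Otherwise, working in $L[0^\sharp]$, the least strict upper bound of these ordinals would be definable in $L_{\omega_1}[0^\sharp]$. But the definable elements of that structure form a transitive elementary submodel, which is a level of the required kind containing the bound.

Fix such a $\theta$, larger than $\alpha$ and than the underlying set of $\BB$, with $g\in M=L_\theta[0^\sharp]$. Let $\psi(v)$ be a formula that defines $g$ as a subset of $M$. Let $\CC={}^{<\omega}\theta$ be the collapse of $\theta$, ordered by extension. By a \emph{generic pair} we mean a pair $(h,f)$ that is $\BB\times\CC$-generic over $L$. We view $f$ as a surjection from $\omega$ onto $\theta$.

Let $I$ be the class of Silver indiscernibles for $L$, let $J=I\setminus(\theta+1)$, and let $\iota_0<\iota_1<\cdots$ be the first $\omega$ members of $J$. To a generic pair we associate the real
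\[ x(h,f)=\{(m,n):f(m)\leq f(n)\}\oplus\{m:f(m)\in h\}. \]
Writing $x=x(h,f)$, we have $L[x]=L[h,f]$, and $h$, $f$ and all ordinals $\leq\theta$ are definable in this model from $x$. Since $\BB\times\CC\in L_{\iota_0}$, the embeddings of $L$ generated by order-preserving maps of $J$ into itself lift to $L[x]$ and fix $x$. So $J$ is a closed unbounded class of indiscernibles for $\la L[x],\in,x\ra$ that generates this structure. In other words, $x^\sharp$ exists and $J$ is the class of Silver indiscernibles for $L[x]$.

By Theorem \ref{thm:test}, our task is to find a formula $\varphi$ such that $x(h,f)$ passes for exactly one generic pair.

\subsection{Hiding a level of $L[0^\sharp]$ in a generic}

Let $T$ be the theory $\ZF^-+{}$``$c\subseteq\omega$''${}+{}$``$V=L[c]$'', together with the sentences $n\in c$ for $n\in0^\sharp$ and $n\notin c$ for $n\notin0^\sharp$. Fix a recursive enumeration $\la\sigma_k:k<\omega\ra$ of the sentences of the language. Fix also a recursive enumeration $\la o_k:k<\omega\ra$ of the descriptions of the form ``the least ordinal satisfying $\chi(v)$, or $0$ if there is none''.

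\begin{definition}
A \emph{record} for a generic pair $(h,f)$ is a sequence $\la(y_k,z_k,m_k):k<\omega\ra$ of elements of $2\times\theta\times\omega$ such that:
\begin{enumerate}[({R}1)]
\item $T^*=T\cup\{\sigma_k:y_k=1\}\cup\{\neg\sigma_k:y_k=0\}$ is consistent.
\item $z_k\leq z_l$ if and only if the sentence $o_k\leq o_l$ is in $T^*$.
\item $z_k\in h$ if and only if the sentence $\psi(o_k)$ is in $T^*$.
\item $m_k$ is the least $m$ such that $z_m=f(k)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:record}
If $(h,f)$ has a record, then $h=g$, $y_k$ is the truth value of $\sigma_k$ in $M$, and $z_k=o_k^M$.
\end{lemma}
\begin{proof}
The theory $T^*$ is complete and has definable Skolem functions, so it has a pointwise definable model $M^*$. The ordinals of $M^*$ are the values of the $o_k$. By (R2), $o_k^{M^*}\mapsto z_k$ is a well-defined order embedding of them into $\theta$. It is onto by (R4), because $f$ is onto. Hence $M^*$ is well-founded, and its transitive collapse is $L_\theta[0^\sharp]=M$. This identifies $y_k$ and $z_k$, and then (R3) gives $h=g$.
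\end{proof}

Next we arrange that a record can be read from $f$ with the help of indiscernibles. Fix a recursive enumeration $\la(t_k,l_k):k<\omega\ra$ of all pairs consisting of a Skolem term for $L$ and a natural number, such that $l_k\leq k$ and $t_k$ uses only the first $k+2$ variables. Suppose $h$ is $\BB$-generic over $L$ and $s\in\CC$ has length greater than $k$. Let $D_k(s)$ be the value by $h$ of the name
\[ t_k^L(\theta,s(l_k),\iota_0,\dots,\iota_{k-1}) \]
if that value is a dense subset of $\CC$, and let $D_k(s)=\CC$ otherwise. Given a sequence of triples $(y_k,z_k,m_k)$, define:
\begin{itemize}
\item $s_0=\la0\ra$;
\item $s_k^+$ is the $L$-least extension of $s_k$ that lies in $D_k(s_k)$;
\item $s_{k+1}=s_k^+\cat\la y_k,z_k,m_k\ra$.
\end{itemize}
Call a generic pair $(h,f)$ \emph{canonical} if it has a record for which this recursion yields $f=\bigcup_ks_k$.

\begin{lemma}\label{lem:canonical}
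There is exactly one canonical pair. It belongs to $L[0^\sharp]$, and its first coordinate is $g$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:record}, there is no choice for $h$, $y_k$ or $z_k$. Since $s_k$ has length greater than $k$, (R4) determines $m_k$ from $s_k$. So by induction there is no choice for $s_k$ either.

Conversely, carry out the recursion in $L[0^\sharp]$ with these values. The numbers $m_k$ exist because $M$ is pointwise definable. The resulting $f$ takes every value $z_k$, so it is onto $\theta$, and the triples satisfy (R1)--(R4). It remains to check that $f$ is generic over $L[g]$. A dense set $D\subseteq\CC$ in $L[g]$ has a name in $L_{\iota_0}$. By (I3) for $L$, and by coding finitely many indiscernibles below $\theta$ into one ordinal, this name is $t^L(\theta,\xi,\iota_0,\dots,\iota_{n-1})$ for some $t$, $n$ and $\xi<\theta$. Choose $l$ with $f(l)=\xi$ and $k$ with $(t_k,l_k)=(t,l)$. Then $s_k^+\in D$.
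\end{proof}

\begin{lemma}\label{lem:formula}
There is a formula $\varphi$ such that, for every generic pair $(h,f)$, the real $x(h,f)$ passes if and only if $(h,f)$ is canonical.
\end{lemma}
\begin{proof}
Let $\varphi(x,\la\kappa_0,\dots,\kappa_n\ra)$ say that the following procedure, carried out in $L[x]$, finds no error.

Recover $\theta$, $h$ and $f$ from $x$, and check that $f(0)=0$. For $k=0,\dots,n-1$ in turn, compute $s_k^+$ from $s_k$, using $\kappa_i$ in place of $\iota_i$ and evaluating Skolem terms in $L_{\kappa_n}$. Check that $s_k^+\subseteq f$. Let $y_k,z_k,m_k$ be the next three values of $f$, check that $y_k<2$ and $m_k<\omega$, and so obtain $s_{k+1}$. Finally, check that the $n$ triples obtained do not already violate any of (R1)--(R4). In (R1), use only those facts about $c$ that concern formulas in the first $n$ variables, and read them from the theory of $\la L_{\kappa_n},\in,\kappa_0,\dots,\kappa_{n-1}\ra$.

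By (I2), $x$ passes if and only if $\varphi(x,\la\iota_0,\dots,\iota_n\ra)$ holds for all $n$. For these sequences the procedure follows the actual recursion and uses correct facts about $0^\sharp$. Any failure of (R1)--(R4) is witnessed by finitely many triples and finitely many such facts. So no error is ever found if and only if $(h,f)$ is canonical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\dot\PP$ name the forcing that Theorem \ref{thm:test} associates to this $\varphi$ and the real $x(\dot h,\dot f)$. Consider
\[ (\BB\times\CC)*\dot\PP. \]
It is a set forcing followed by a tame forcing, so it is tame. A generic for it consists of a generic pair $(h,f)$ and a generic for $\PP$ over $L[x(h,f)]$. By Theorem \ref{thm:test} and Lemmas \ref{lem:canonical} and \ref{lem:formula}, there is exactly one such object. Its first coordinate is $g$, and it collapses $\theta>\alpha$. It is definable in $L[0^\sharp]$, since $x(h,f)$ and $J$ are. The construction of this generic is absolute, and the proof of uniqueness can be repeated in any outer model.

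For the last statement, replace $\dot\PP$ by $\dot\PP_\beta$ with $\beta=\aleph_\omega^V$, and use part (\ref{item:set}) of Theorem \ref{thm:test}.
\end{proof}

\subsection{Removing the parameter}

When $\BB$ is trivial, the only parameter in the definition of the forcing is $\theta$. For many $\alpha$ we can let the generic find $\theta$ as well. Recall that $\alpha<\delta^1_2(0^\sharp)$ if and only if $\alpha$ is $\Sigma_1$-definable in $L[0^\sharp]$ from $0^\sharp$. This covers $\omega_1^L$, the $\omega^{th}$ indiscernible, and the least ordinal admissible relative to $0^\sharp$.

\begin{theorem}\label{thm:lightface}
If $\alpha<\delta^1_2(0^\sharp)$, then there is a tame forcing, definable in $L$ without parameters, with exactly one generic $G$, and $\alpha$ is countable in $L[G]$. No inner model other than $L[G]$ is elementarily equivalent to $L[G]$.
\end{theorem}
\begin{proof}
Let $\chi$ be the sentence saying that some set satisfies the $\Sigma_1$ definition of $\alpha$. Let $\theta$ be least such that $M=L_\theta[0^\sharp]\models\ZF^-+\chi$. Then $\alpha<\theta<\omega_1^{L[0^\sharp]}$. The definable elements of $M$ collapse to a level with the same theory, so by minimality $M$ is pointwise definable. Add to $T$ the sentence $\chi$ and the statement that no $L_\eta[c]$ satisfies $\ZF^-+\chi$. Take $\BB$ trivial and omit (R3).

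Now let the forcing first choose an ordinal $\theta'$ with $L_{\theta'}\models\ZF^-$, then collapse $\theta'$, and then force with $\dot\PP$ for the resulting formula $\varphi$. This is definable without parameters, and it is tame because it is tame below each choice. If the collapse of $\theta'$ has a record, then the proof of Lemma \ref{lem:record} shows that $L_{\theta'}[0^\sharp]\models T$, so $\theta'=\theta$. The rest of the argument is unchanged.

By part (\ref{item:set}) of Theorem \ref{thm:test}, a condition $p$ is in $G$ if and only if, for all large enough $\beta$, there is an $L$-generic filter containing $p$ for the forcing with $\dot\PP_\beta$ in place of $\dot\PP$. This equivalence also holds inside $L[G]$, which contains the restrictions of $G$. So $G$ is definable in $L[G]$ without parameters. If $N$ is an elementarily equivalent inner model, then the same formula defines in $N$ a generic $G'$ with $N=L[G']$. By uniqueness, $G'=G$.
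\end{proof}

In particular, in contrast to the generic extensions built in \cite{mutual}, this model is not mutually embeddable with any other inner model.

\section{Open questions}

\begin{question}
Can a forcing that is definable in $L$ without parameters and has a unique generic make $\delta^1_2(0^\sharp)$ countable?
\end{question}

\begin{question}
Which ordinals are of the form $\omega_1^{L[G]}$, where $G$ is the unique generic of an $L$-forcing? Is $\omega_2^L$ one of them?
\end{question}

\begin{question}
Can the generic in Theorem \ref{thm:lightface} be taken to be a real? Specifically, given $\alpha<\delta^1_2(0^\sharp)$, is there a $\Pi^1_2$-singleton $R<_L0^\sharp$ such that $\alpha$ is countable in $L[R]$?
\end{question}

\begin{thebibliography}{9}

\bibitem{mutual}
M.~Eskew, S.-D.~Friedman, Y.~Hayut, and F.~Schlutzenberg, \emph{Mutually embeddable models of ZFC}, arXiv:2108.12355 (2021).

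\bibitem{friedberg}
R.~M.~Friedberg, \emph{A criterion for completeness of degrees of unsolvability}, J. Symbolic Logic \textbf{22} (1957), 159--160.

\bibitem{singleton}
S.~D.~Friedman, \emph{The $\Pi^1_2$-singleton conjecture}, J. Amer. Math. Soc. \textbf{3} (1990), 771--791.

\bibitem{saturation}
S.~D.~Friedman, \emph{Generic saturation}, J. Symbolic Logic \textbf{63} (1998), 158--162; arXiv:math/9609202.

\bibitem{book}
S.~D.~Friedman, \emph{Fine structure and class forcing}, de Gruyter, Berlin, 2000.

\bibitem{fm}
S.-D.~Friedman and M.~Magidor, \emph{The number of normal measures}, J. Symbolic Logic \textbf{74} (2009), 1069--1080.

\bibitem{kanamori}
A.~Kanamori, \emph{The higher infinite}, second ed., Springer, Berlin, 2003.

\bibitem{kechris}
A.~S.~Kechris, \emph{The theory of countable analytical sets}, Trans. Amer. Math. Soc. \textbf{202} (1975), 259--297.

\end{thebibliography}

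\end{document}
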